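\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
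\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\crr}{cr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Narrow limit cones]{Narrow limit cones of discrete groups and homomorphisms from $SL(2,\mathbb{R})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a semisimple Lie group. Benoist's construction of discontinuous groups for homogeneous spaces of $G$ rests on the fact that discrete free subgroups can have arbitrarily narrow limit cones around any opposition-invariant ray. We show that homology destroys this flexibility. If a torsion-free discrete subgroup has a homology class of positive simplicial volume in a degree greater than the real rank, then its limit cone can be narrow only near one of finitely many rays, all derived from homomorphisms $SL(2,\R)\to G$. The same holds for surface groups of any genus that are dominated by Fuchsian groups with a fixed constant. Domination need not be assumed if the ray has a non-zero component in a factor of real rank one. All bounds are independent of the subgroup. The proofs combine a random walk on an almost minimal cycle with a rigidity theorem for local limits of such walks.
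\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $G$ be a semisimple Lie group with Cartan projection $\mu\colon G\to\fa_+$. The \emph{limit cone} $\cL_\Gamma$ of a discrete subgroup $\Gamma$ is the asymptotic cone of $\mu(\Gamma)$. This paper shows that a homologically large group cannot have a narrow limit cone, except near finitely many rays. A regular ray is among them exactly when it comes from a homomorphism $SL(2,\R)\to G$.

The question comes from Clifford--Klein forms. By the criterion of Kobayashi \cite{Kob96} and Benoist \cite{Ben96}, whether $\Gamma$ acts properly on $G/H$ depends only on the relative position of $\mu(\Gamma)$ and $\mu(H)$. Kannaka--Okuda--Tojo posed the following problem, and answered it affirmatively for symmetric spaces by deforming subgroups of $SL(2,\R)$.

\begin{problem}[{\cite[Section 5.3]{KOT}}]\label{prob:KOT}
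Suppose that a homogeneous space $G/H$ of reductive type has a discontinuous group which is not virtually abelian. Does it have a Zariski-dense one isomorphic to a surface group?
\end{problem}

Here a surface group is the fundamental group of a closed oriented surface of genus at least two. For non-symmetric $G/H$, a proper $SL(2,\R)$-action need not exist \cite{Oku16}, even when a surface group acts properly \cite{BM}. For free groups this causes no difficulty, because of the following fact. We write $\iota$ for the opposition involution.

\begin{fact}[Benoist \cite{Ben96}]\label{fact:Benoist}
Every non-empty $\iota$-stable open convex cone in $\fa_+$ contains $\mu(\Gamma)\smallsetminus\{0\}$ for some Zariski-dense discrete free subgroup $\Gamma$ of $G$.
\end{fact}

An analogue of Fact~\ref{fact:Benoist} for surface groups would solve Problem~\ref{prob:KOT}. This leads to the problem studied here.

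\begin{problem}\label{prob:main}
Which rays of $\fa_+$ can be approximated by limit cones of surface groups, or of discrete groups of higher dimension?
\end{problem}

\subsection{Narrow limit cones and homology}

Put $A_0=\diag(1,-1)$. We call $h\in\fa$ \emph{neutral} if $h=d\varphi(A_0)$ for a Lie group homomorphism $\varphi\colon SL(2,\R)\to G$. There are finitely many neutral elements, since the roots take bounded integer values on them. For a non-empty set $\Theta$ of simple restricted roots, let $\fa_\Theta$ be the common kernel of the other simple roots, and let $p_\Theta\colon\fa\to\fa_\Theta$ be the orthogonal projection. We put
\begin{align*}
\fa_\Theta^{++}&=\{v\in\fa_\Theta\mid\alpha(v)>0\text{ for all }\alpha\in\Theta\},\\
\cH_\Theta&=\{p_\Theta(h)\mid h\in\fa\text{ is neutral}\}\smallsetminus\{0\}.
\end{align*}

\begin{definition}
A ray of $\fa_+$ is \emph{exceptional} if it meets $\fa_\Theta^{++}\cap\cH_\Theta$ for some $\Theta$.
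\end{definition}

There are finitely many exceptional rays. A ray of $\fa_+$ through a non-zero neutral element is exceptional, and the converse holds for regular rays.

\begin{definition}
A torsion-free group $\Gamma$ is \emph{$j$-essential} if some class in $H_j(\Gamma;\R)$ has positive $\ell^1$-seminorm (simplicial volume).
\end{definition}

For $j\geq2$, every torsion-free word hyperbolic group with $H_j(\Gamma;\R)\neq0$ is $j$-essential \cite{Gro82,Min01}. In particular, surface groups are $2$-essential. Our first result is as follows.

\begin{theorem}[see also Theorem~\ref{thm:general}]\label{thm:high}
For every $\delta>0$ there exists $\varepsilon=\varepsilon(G,\delta)>0$ with the following property. Let $\Gamma$ be a discrete subgroup of $G$ which is $j$-essential for some $j>\rank_\R G$. If $\cL_\Gamma$ has angular diameter less than $\varepsilon$, then it lies within angle $\delta$ of an exceptional ray.
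\end{theorem}

The group $\Gamma$ need not be finitely generated, Anosov or Zariski-dense.

Benoist \cite{Ben97} proved that the limit cone of a Zariski-dense subgroup is contained in no hyperplane. By Fact~\ref{fact:Benoist}, this statement has no version which is uniform in $\Gamma$. Under our homological assumption, it has one.

\begin{theorem}[see also Theorem~\ref{thm:general}]\label{thm:width}
Let $\cC_0\subset\fa_+$ be a closed cone whose non-zero elements are regular. Let $\phi\in\fa^*$ vanish at no non-zero neutral element. Then there exists $\varepsilon>0$ such that, for every $\Gamma$ as in Theorem~\ref{thm:high} with $\cL_\Gamma\subset\cC_0$, some unit vector $v\in\cL_\Gamma$ satisfies $|\phi(v)|\geq\varepsilon$.
\end{theorem}

\subsection{Surface groups}

We write $|g|=\|\mu(g)\|$. A surface subgroup of $G$ is called \emph{$C$-dominated} if it is the isomorphic image $\rho(\Gamma_0)$ of a cocompact lattice $\Gamma_0\subset SL(2,\R)$ such that $|\rho(\gamma)|-C|\gamma|$ is bounded above on $\Gamma_0$. This holds whenever there is a $C$-Lipschitz equivariant map between the two symmetric spaces. No condition is placed on the genus or on the hyperbolic structure.

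\begin{theorem}\label{thm:surface}
For a regular $v\in\fa_+$, the following conditions are equivalent:
\begin{enumerate}
\item There is a homomorphism $\varphi\colon SL(2,\R)\to G$ with $d\varphi(A_0)\in\R_{>0}v$.
\item For some $C>0$, every open cone containing $v$ contains $\cL_\Gamma\smallsetminus\{0\}$ for some $C$-dominated discrete surface subgroup $\Gamma$ of $G$.
\end{enumerate}
For an arbitrary non-zero $v\in\fa_+$, condition \textup{(ii)} implies that $\R_{>0}v$ is exceptional.
\end{theorem}

If $\varphi$ is even, the groups in (ii) can be taken Zariski-dense, by \cite[Corollary 1.7]{KOT} and the control of Cartan projections under small deformations in \cite{Kas12}. When $G$ has a factor of rank one, the assumption of domination can be dropped.

\begin{corollary}\label{cor:rankone}
Suppose that $v\in\fa_+$ has a non-zero component in a simple factor of real rank one, and that $\R_{>0}v$ is not exceptional. Then there is an open cone $\Omega\ni v$ such that a discrete subgroup $\Gamma$ with $\cL_\Gamma\subset\Omega\cup\{0\}$ has no $j$-essential subgroup for any $j\geq2$. In particular, it has no surface subgroup.
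\end{corollary}

Some special cases follow from earlier work. By Thurston \cite{Thu}, the limit cone of a pair of hyperbolic structures on a closed surface contains the diagonal. For Hitchin representations, every simple root has entropy one by Potrie--Sambarino \cite{PS17}, so a narrow limit cone is close to the principal ray. Such exact identities are not available in general, even for quasi-Fuchsian groups. The shapes of limit cones of multi-Fuchsian representations are studied in \cite{DGK,Nol}, and the continuity of limit cones in \cite{DO}. For a convergent sequence of representations of a fixed group, one can apply Benoist's theorem to the limit. In our results the group itself varies, and no limit representation exists.

These results do not settle Problem~\ref{prob:KOT}. They show that Fact~\ref{fact:Benoist} does not extend to surface groups in general, and they identify the obstruction. We have not been able to remove the domination assumption from Theorem~\ref{thm:surface} for all $G$; see Section~\ref{sec:remarks}.

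\subsection{Outline of the proofs}

We first run a reversible random walk on a cycle of almost minimal mass. Since the degree exceeds the rank, the first variation formula forces the entropy of the walk to grow at a universal rate. We then take a local limit of such walks along a sequence of groups with narrowing limit cones. Changing the way in which long pieces of trajectories are joined shifts the Cartan projection by cross-ratios of flags. Narrowness therefore confines the cross-ratios of the limit to a line. Finally, an $\mathfrak{sl}_2$-triple is found in the stabilizer of the Zariski closure of the limiting boundary.

Several of the ideas come from earlier work. Cross-ratios were used to study Jordan projections by Benoist \cite{Ben00}, and local limits go back to Benjamini--Schramm \cite{BS01}. Our vector field is modelled on the barycenter method \cite{BCG} and the natural flow \cite{CMW}. The threshold $j>\rank_\R G$ is that of the linear isoperimetric inequality \cite{Leu14}. The use of Hall's theorem for gluing follows Kahn--Markovic \cite{KM12}, and the rescaling argument of Section~\ref{sec:algebra} is in the spirit of Einsiedler--Katok \cite{EK05}.

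\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and facts on flag manifolds. Section~\ref{sec:trees} proves the rigidity theorem for local limits (Theorem~\ref{thm:rigidity}). Section~\ref{sec:cycles} constructs the random walks (Theorem~\ref{thm:walk}). Section~\ref{sec:proofs} combines the two and deduces the results above. Section~\ref{sec:examples} treats $SL(n,\R)$ and the group manifold $SO_0(n,1)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}

A \emph{semisimple Lie group} $G$ means the identity component of the group of real points of a semisimple linear algebraic group over $\R$. We assume that $G$ is non-compact. We fix a Cartan decomposition $G=K\exp(\fa_+)K$, and write $\Pi$ for the set of simple restricted roots. Let $w_0\in K$ represent the longest element of the Weyl group, so that $\iota=-w_0$. The norm on $\fa$ comes from the Killing form. The symmetric space $X=G/K$ has base point $o$, and $d(o,go)=|g|$. We recall that
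\begin{equation}\label{eq:lip}
\|\mu(g_1gg_2)-\mu(g)\|\leq|g_1|+|g_2|.
\end{equation}
The limit cone $\cL_\Gamma$ consists of the limits of sequences $t_i\mu(\gamma_i)$ with $\gamma_i\in\Gamma$ and $t_i\downarrow0$.

For each $\alpha\in\Pi$ there is an irreducible representation $V_\alpha$ whose highest restricted weight $\chi_\alpha$ is a positive multiple of the fundamental weight and has multiplicity one \cite{Tits}. For a suitable $K$-invariant inner product, $g$ has norm $e^{\chi_\alpha(\mu(g))}$ on $V_\alpha$, and the ratio of its two largest singular values is $e^{\alpha(\mu(g))}$. Let $e_\alpha$ be a unit highest weight vector. The forms $\chi_\alpha$ with $\alpha\in\Theta$ factor through $p_\Theta$ and give a basis of $\fa_\Theta^*$.

\subsection{Preliminaries on flag manifolds}\label{sec:flags}

In this subsection $\Theta\subset\Pi$ is non-empty and $\iota$-stable. Let $P^\pm=LN^\pm$ be the corresponding opposite parabolic subgroups, where $L$ is the centralizer of $\fa_\Theta$. They are the stabilizers of the points $x_+=eP^+$ and $x_-=w_0x_+$ of $\cF=G/P^+$. A pair of points is \emph{transverse} if it lies in the $G$-orbit of $(x_-,x_+)$.

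Put $\gap(g)=\min_{\alpha\in\Theta}\alpha(\mu(g))$. If $g=k\exp(\mu(g))k'$ with $k,k'\in K$ and $\gap(g)>0$, then $U(g)=kx_+$ is well defined and depends continuously on $g$.

Define an analytic map $b\colon N^-LN^+\to\fa_\Theta$ by
\[
\chi_\alpha(b(g))=\log|\langle ge_\alpha,e_\alpha\rangle|\qquad(\alpha\in\Theta).
\]
For transverse points $x=kx_+$ and $y=k'x_+$ with $k,k'\in K$, and for $g,g'\in G$, we put
\begin{align*}
(x|y)&=b(w_0^{-1}k^{-1}k'),\\
[g,g']&=p_\Theta\bigl(\mu(g^{-1}g')-\mu(g^{-1})-\mu(g')\bigr).
\end{align*}
Note that $[g',g]=\iota[g,g']$. The \emph{cross-ratio} is
\[
\crr(x,x';y,y')=(x|y)+(x'|y')-(x|y')-(x'|y).
\]

\begin{lemma}\label{lem:flags}
The following assertions hold:
\begin{enumerate}
\item Suppose that $\gap(g_n),\gap(g_n')\to\infty$ and that $(U(g_n),U(g_n'))$ tends to a transverse pair $(x,y)$. Then $[g_n,g_n']\to(x|y)$.
\item The cross-ratio is $G$-invariant. For small $Y\in\fn^+$ and $Z\in\fn^-$,
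\[
\Phi(Y,Z):=\crr(x_-,e^Yx_-;x_+,e^Zx_+)=b(e^{-Y}e^Z).
\]
\item If $(h,e,f)$ is an $\mathfrak{sl}_2$-triple in $\fa\times\fn^+\times\fn^-$, then
$\Phi(se,tf)=\log(1-st)\,p_\Theta(h)$ for small $s,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k_n,k_n'$ be the left $K$-factors of $g_n,g_n'$. Up to elements of $K$ on both sides, $g_n^{-1}g_n'$ equals $e^{\iota\mu(g_n)}w_0^{-1}k_n^{-1}k_n'e^{\mu(g_n')}$. Divided by their norms on $V_\alpha$, the two outer factors tend to the orthogonal projection onto $\R e_\alpha$.

(ii) We have $b(p^-gp^+)=b(p^-)+b(g)+b(p^+)$ for $p^\pm\in P^\pm$. Hence the cross-ratio can be computed with arbitrary lifts of the four points to $G$, and so it is invariant. For the formula, use the lifts $w_0^{-1}$, $e^Yw_0^{-1}$, $1$ and $e^Z$.

(iii) In $SL(2,\R)$, the element $\exp(-se)\exp(tf)$ belongs to
\[
\exp(\R f)\exp(\log(1-st)h)\exp(\R e).\qedhere
\]
\end{proof}

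The next fact is the avalanche principle, applied to each $V_\alpha$ with $\alpha\in\Theta$.

\begin{fact}[Goldstein--Schlag \cite{GS01}, Duarte--Klein \cite{DK}]\label{fact:AP}
For all $B,\eta>0$ there exists $R>0$ with the following property. If $\gap(g_i)>R$ and $\|[g_i^{-1},g_{i+1}]\|<B$ for all $i$, then for every $N$
\[
\Bigl\|p_\Theta\mu(g_1\cdots g_N)-\sum_{i=1}^Np_\Theta\mu(g_i)-\sum_{i=1}^{N-1}[g_i^{-1},g_{i+1}]\Bigr\|\leq\eta N.
\]
\end{fact}

\section{Stationary trees in groups with narrow limit cones}\label{sec:trees}

\subsection{A rigidity theorem}

Let $F$ be the free group of rank two, and let $S$ consist of the two generators and their inverses. We write $\ell(w)$ for the word length. Let $\cT$ be the Polish space of maps $\omega\colon F\to G$ with $\omega(1)=1$. The group $F$ acts continuously on $\cT$ from the right by $(\omega\cdot w)(w')=\omega(w)^{-1}\omega(ww')$.

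\begin{definition}
A \emph{stationary tree of type} $(c,M)$, where $c,M>0$, is an $F$-invariant probability measure $\PP$ on $\cT$ such that
\[
\int|\omega(w)|\,d\PP\geq c\,\ell(w)\quad(w\in F),\qquad
\int|\omega(s)|^2\,d\PP\leq M\quad(s\in S).
\]
It is \emph{carried by} a subgroup $\Gamma$ of $G$ if there exist a probability space $Y$ with a measure-preserving right $F$-action, an equivariant map $y\mapsto\omega_y$ with law $\PP$, and a measurable map $u\colon Y\to G$ such that
\begin{equation}\label{eq:carried}
u(y)\,\omega_y(w)\,u(y\cdot w)^{-1}\in\Gamma\qquad(y\in Y,\ w\in F).
\end{equation}
\end{definition}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:rigidity}
Let $\cC\subset\fa_\Theta^{++}\cup\{0\}$ be a closed cone with linear span $E$. Let $\PP_n$ be stationary trees of a fixed type $(c,M)$, carried by discrete subgroups $\Gamma_n$. Assume that for some $\delta_n\to0$,
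\begin{equation}\label{eq:narrow}
\dist(v,\cC)\leq\delta_n\|v\|\qquad(v\in\cL_{\Gamma_n}).
\end{equation}
Then $E\cap\cH_\Theta\neq\emptyset$.
\end{theorem}

We may replace $\cC$ by its convex hull. Since $\int|\omega(w)|^2d\PP_n\leq M\ell(w)^2$, the sequence $(\PP_n)$ is tight, and each $|\omega(w)|$ is uniformly integrable. After passing to a subsequence, $\PP_n$ therefore converges weakly to a stationary tree $\PP$ of type $(c,M)$. The limit need not be carried by a discrete group.

Give $S$ and its powers the uniform probability. On $\Sigma=\cT\times S^\Z$, the map $\vartheta(\omega,(s_i))=(\omega\cdot s_1,(s_{i+1}))$ preserves the product measure. The cocycle generated by $\omega(s_1)$ has forward and backward products
\[
g_T^+=\omega(s_1\cdots s_T),\qquad g_T^-=\omega(s_0^{-1}s_{-1}^{-1}\cdots s_{1-T}^{-1}).
\]

\begin{fact}[Multiplicative ergodic theorem \cite{Ose,Kai89}]\label{fact:MET}
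Almost surely, $\mu(g_T^+)/T$ tends to a $\vartheta$-invariant limit $\lambda\in\fa_+$, and $\mu(g_T^-)/T$ tends to $\iota\lambda$. If $\lambda=\iota\lambda\in\fa_{\Theta'}^{++}$, then the flags $U(g_T^\pm)$ of type $\Theta'$ converge to transverse points $\xi^\pm$.
\end{fact}

By Kakutani's random ergodic theorem, $\lambda=\lambda(\omega)$ is an $F$-invariant function of $\omega$ alone. Given $\omega$, the sequences $g_T^+$ and $g_T^-$ are independent and have the same law. Hence $\lambda=\iota\lambda$. Where $\lambda\neq0$, the flags $\xi^+$ and $\xi^-$ are independent with a common law $\nu_\omega$, and
\begin{equation}\label{eq:stationary}
\nu_\omega=\frac14\sum_{s\in S}\omega(s)_*\nu_{\omega\cdot s}.
\end{equation}
In particular, $\nu_\omega^{\otimes2}$-almost every pair is transverse. The simple random walk on $F$ has speed $1/2$, so Kingman's theorem gives $\int\|\lambda\|\,d\PP\geq c/2$. Thus $\cT_0=\{\omega\mid\lambda(\omega)\neq0\}$ has positive measure.

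\subsection{Lemmas for the proof of Theorem~\ref{thm:rigidity}}

Fix an integer $T$ and put $D=4^T$. An \emph{edge} is an element $e=(\omega,s_1,\dots,s_T)$ of $\cT\times S^T$. It has \emph{origin} $\omega$ and \emph{label} $g_e=\omega(s_1\cdots s_T)$. Its \emph{reverse}
\[
\bar e=(\omega\cdot s_1\cdots s_T,\ s_T^{-1},\dots,s_1^{-1})
\]
has label $g_e^{-1}$. We also write $\PP$ and $\PP_n$ for the product probability measures on edges. They are invariant under reversal.

Two edges $e,e'$ with the same origin are \emph{$B$-compatible} if $\|[g_e,g_{e'}]\|<B$. This relation is symmetric. A \emph{turning rule} on a Borel set $\cE$ of edges is a Borel bijection $\pi$ of $\cE$ such that $e$ and $\pi e$ always have the same origin and are $B$-compatible.

In the next lemma, the notation of Section~\ref{sec:flags} refers to $\Theta'$.

\begin{lemma}\label{lem:network}
Let $\cU\subset\fa$ be a bounded open ball. Let $A\subset\cT_0$ be an invariant Borel set of positive $\PP$-measure on which $\lambda\in\cU\cap\fa_{\Theta'}^{++}$. Let $0<\epsilon<1/100$ and $\eta>0$. Then there is an open set $A'\subset\cT$ with $\PP(A\triangle A')<\epsilon$ such that the following holds when $B$, $R$, $T$, $n$ are chosen sufficiently large, in this order. There is a Borel set $\cE$ of edges with origins in $A'$, stable under reversal, such that:
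\begin{enumerate}
\item $\PP_n(\cE)\geq(1-15\epsilon)\PP_n(A')>0$.
\item Every $e\in\cE$ satisfies $\mu(g_e)\in T\cU$ and $\gap(g_e)>R$, and is $B$-compatible with more than $99D/100$ of the edges at its origin.
\item Every $\omega$ is the origin of no edge of $\cE$, or of at least $D/3$ of them.
\item For every turning rule $\pi$ on $\cE$ there is a measurable map $\lambda_\pi\colon\cE\to\cL_{\Gamma_n}$ such that $\chi_\alpha(\lambda_\pi)\leq T\sup_\cU\chi_\alpha$ almost everywhere for all $\alpha\in\Pi$, and
\[
\Bigl\|\int_\cE\bigl(p_{\Theta'}\lambda_\pi(e)-p_{\Theta'}\mu(g_e)-[g_e,g_{\pi e}]\bigr)\,d\PP_n(e)\Bigr\|\leq\eta\,\PP_n(\cE).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an open set $A'$ with $\PP$-null boundary and $\PP(A\triangle A')<\epsilon\PP(A)$. Call an edge \emph{good} if it has the properties in (ii). This is an open condition.

By Fact~\ref{fact:MET} and Lemma~\ref{lem:flags}~(i), $[g_T^-,g_T^+]$ converges almost surely over $A$. Thus, for large $B$ and then large $T$, two independent edges at a random point of $A$ fail to be compatible with probability less than $\epsilon/200$. By Markov's inequality and Fact~\ref{fact:MET}, the edges at points of $A$ which are not good have measure less than $\epsilon\PP(A)$ for large $T$.

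Let $\cE_0$ be the open set of edges $e$ such that $e$ and $\bar e$ are good and have origins in $A'$. Since $A$ is invariant,
\[
\PP(\cE_0)\geq(1-4\epsilon)\PP(A)>(1-5\epsilon)\PP(A').
\]
By weak convergence, $\PP_n(\cE_0)>(1-5\epsilon)\PP_n(A')>0$ for large $n$.

We obtain $\cE_{i+1}$ from $\cE_i$ as follows: at every point with fewer than $D/3$ edges of $\cE_i$, remove these edges and their reverses. Put $\cE=\bigcap_i\cE_i$. Then (ii) and (iii) hold. Let $a$ be the $\PP_n$-measure of the set of points of $A'$ having no edge in $\cE$. The removed edges have measure at most $2a/3$. Hence
\[
a\leq\PP_n(A')-\PP_n(\cE)\leq5\epsilon\PP_n(A')+2a/3,
\]
and (i) follows.

Let $\pi$ be a turning rule. The map $e\mapsto\pi(\bar e)$ preserves $\PP_n|_\cE$. Let $e=e_1,e_2,\dots$ be an orbit. By Kingman's theorem, applied to each $\chi_\alpha$, the limit
\[
\lambda_\pi(e)=\lim_{N\to\infty}\frac1N\mu(g_{e_1}\cdots g_{e_N})
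\]
exists almost everywhere. Submultiplicativity gives the bound on $\chi_\alpha(\lambda_\pi)$. We have $[g_{e_i}^{-1},g_{e_{i+1}}]=[g_{\bar e_i},g_{\pi\bar e_i}]$, so Fact~\ref{fact:AP} applies to these products. Dividing by $N$ and integrating gives the inequality in (iv).

Finally, the map $e\mapsto\pi(\bar e)$ lifts to a measure-preserving map on the preimage of $\cE$ in $Y\times S^T$. There $g_{e_1}\cdots g_{e_N}=\omega_y(w_N)$, where $y\cdot w_N$ is the point reached after $N$ steps. By Poincar\'e recurrence, $u(y\cdot w_N)$ is bounded along a subsequence for almost every starting edge. Thus $\lambda_\pi(e)\in\cL_{\Gamma_n}$ by \eqref{eq:lip} and \eqref{eq:carried}.
\end{proof}

Turning rules exist in abundance. At each point, prescribe $\pi$ injectively and compatibly on at most $D/50$ edges of $\cE$. At a point which has edges in $\cE$, equally many sources and targets remain, and at least $D/4$ of each. Each of them is incompatible with fewer than $D/100$ edges. By Hall's marriage theorem, the prescription extends to a turning rule. It can be chosen Borel, since there are finitely many choices at each point.

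\begin{lemma}\label{lem:direction}
We have $\lambda(\omega)\in\cC$ for $\PP$-almost every $\omega$.
\end{lemma}

\begin{proof}
Otherwise there are $\Theta'$ and $\lambda_0\in\fa_{\Theta'}^{++}\smallsetminus\cC$ with the following property: for every $\eta>0$, if $\cU$ is the ball of radius $\eta$ about $\lambda_0$, then $A=\{\lambda\in\cU\cap\fa_{\Theta'}^{++}\}$ has positive measure. Apply Lemma~\ref{lem:network} with $(B+\eta)/T<\eta$, and take any turning rule $\pi$. Let $v_n\in\fa_+$ be the mean of $\lambda_\pi/T$ over $\cE$. Then $\|p_{\Theta'}v_n-\lambda_0\|\leq2\eta$. As $p_{\Theta'}v_n$ is an average of Weyl translates of $v_n$, we have
\[
\chi_\alpha(p_{\Theta'}v_n)\leq\chi_\alpha(v_n)\leq\chi_\alpha(\lambda_0)+\eta\|\chi_\alpha\|\qquad(\alpha\in\Pi).
\]
Hence $\|v_n-\lambda_0\|=O(\eta)$, with a constant depending only on $G$. On the other hand, $\lambda_\pi/T$ is bounded independently of $n$ and $\cC$ is convex. So $\dist(v_n,\cC)\to0$ by \eqref{eq:narrow}. For small $\eta$ this contradicts $\lambda_0\notin\cC$.
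\end{proof}

In particular, $\Theta$ is $\iota$-stable and $\lambda\in\fa_\Theta^{++}$ on $\cT_0$. From now on all flags have type $\Theta$.

\begin{lemma}\label{lem:cross}
For almost every $\omega\in\cT_0$, the cross-ratio of $\nu_\omega^{\otimes4}$-almost every quadruple lies in $E$.
\end{lemma}

\begin{proof}
Suppose not. Then some $\phi\in\fa_\Theta^*$ vanishing on $E$ is positive on the cross-ratios of a set of positive measure. The pairwise transverse quadruples with $\phi\circ\crr>0$ form an open set. Cover it by countably many open boxes whose closures lie in it. After rescaling $\phi$, we find open sets $O_1,\dots,O_4\subset\cF$ and numbers $0<\kappa<1/100$ and $r>0$ such that:
\begin{itemize}
\item points of $\overline{O_i}$ and $\overline{O_j}$ are transverse for $i\neq j$, and $\phi\circ\crr>1$ on $\prod_i\overline{O_i}$;
\item with $A=\{0<\|\lambda\|<r\}$, the set of $\omega\in A$ such that $\nu_\omega(O_i)>2\kappa$ for all $i$ has measure $a>0$.
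\end{itemize}
Apply Lemma~\ref{lem:network} to $A$ and the ball of radius $r$ about $0$, with $\epsilon<\kappa a/60$ and $\eta\|\phi\|<\kappa a/64$. By Lemma~\ref{lem:flags}~(i) and compactness, we may take $B$ and $R$ so large that the following holds. If $\gap(g_i)>R$ and $U(g_i)\in O_i$ for $i=1,\dots,4$, then $\|[g_i,g_j]\|<B$ for $i\neq j$, and
\begin{equation}\label{eq:gain}
\phi\bigl([g_1,g_3]+[g_2,g_4]-[g_1,g_4]-[g_2,g_3]\bigr)>1/2.
\end{equation}

Say that an edge $e$ \emph{points to} $O_i$ if $\gap(g_e)>R$ and $U(g_e)\in O_i$. Consider the points of $A'$ at which, for every $i$, more than $2\kappa D$ edges point to $O_i$. They form an open set, whose $\PP$-measure exceeds $a/2$ for large $T$ by Fact~\ref{fact:MET}. Its $\PP_n$-measure then exceeds $a/2$ for large $n$. By Lemma~\ref{lem:network}~(i), the points of $A'$ at which at least $\kappa D$ edges are missing from $\cE$ have measure at most $15\epsilon/\kappa<a/4$.

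Thus, at each point of a set of $\PP_n$-measure at least $a/4$, we can choose $\lfloor\kappa D\rfloor\geq\kappa D/2$ disjoint quadruples $(e_1,\dots,e_4)$ of edges of $\cE$ with $e_i$ pointing to $O_i$. Extend the prescription $e_1\mapsto e_3$, $e_2\mapsto e_4$ to a turning rule $\pi$. Let $\pi'$ agree with $\pi$, except that $e_1\mapsto e_4$ and $e_2\mapsto e_3$. The terms $p_\Theta\mu(g_e)$ in Lemma~\ref{lem:network}~(iv) are the same for both rules. Hence \eqref{eq:gain} gives
\[
\int_\cE\phi\bigl(p_\Theta\lambda_\pi-p_\Theta\lambda_{\pi'}\bigr)\,d\PP_n
\geq\frac a4\cdot\frac\kappa2\cdot\frac12-2\eta\|\phi\|>\frac{\kappa a}{32}.
\]
But $\lambda_\pi$ and $\lambda_{\pi'}$ take values in $\cL_{\Gamma_n}$ and have norm $O(rT)$, while $\phi\circ p_\Theta$ vanishes on $\cC$. By \eqref{eq:narrow}, the left side tends to $0$ as $n\to\infty$ with $T$ fixed. This is a contradiction.
\end{proof}

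\subsection{Proof of Theorem~\ref{thm:rigidity}}\label{sec:algebra}

Embed $\cF$ in the projective space of $\bigotimes_{\alpha\in\Theta}V_\alpha$. For $\omega\in\cT_0$, let $\Lambda_\omega$ be the support of $\nu_\omega$, and let $\mathcal Z_\omega$ be its Zariski closure. By \eqref{eq:stationary} and the symmetry of $S$, we have $\Lambda_\omega=\omega(s)\Lambda_{\omega\cdot s}$. We restrict to an invariant set of positive measure on which $\mathcal Z_\omega$ is cut out by forms of one fixed degree. Then $\mathcal Z_\omega$ can be regarded as a point of a Grassmannian, depending measurably on $\omega$.

\medskip\noindent\textbf{Step 1: recurrence.}
For $\sigma=(\omega,(s_i))\in\Sigma$, choose measurably $g(\sigma)\in G$ sending $(x_-,x_+)$ to $(\xi^-,\xi^+)$. Let $\nu_\sigma$, $\Lambda_\sigma$, $\mathcal Z_\sigma$ be the images of $\nu_\omega$, $\Lambda_\omega$, $\mathcal Z_\omega$ under $g(\sigma)^{-1}$. Then
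\[
l_T:=g(\sigma)^{-1}g_T^+\,g(\vartheta^T\sigma)\in L,\qquad l_T\Lambda_{\vartheta^T\sigma}=\Lambda_\sigma.
\]
The orbits of $L$ on the Grassmannian are locally closed, so they admit a Borel transversal (see \cite[Chapter 3 and Appendix A]{Zim}). After multiplying $g(\sigma)$ on the right by an element of $L$, we may assume that $\mathcal Z_\sigma$ lies in this transversal. Then $\mathcal Z_{\vartheta\sigma}=\mathcal Z_\sigma$.

Fix a typical $\sigma$. Then $x_\pm\in\Lambda_\sigma$, and $\nu_\sigma$-almost every point is transverse to both $x_+$ and $x_-$. By Poincar\'e recurrence there are $T_i\to\infty$ such that $g(\vartheta^{T_i}\sigma)\to g(\sigma)$ and $\nu_{\vartheta^{T_i}\sigma}\to\nu_\sigma$. It follows that $\mu(l_{T_i})/T_i\to\lambda$ and $U(l_{T_i})\to x_+$.

The Cartan decomposition of $L$ gives $l_{T_i}=k_i\exp(w_i\mu(l_{T_i}))k_i'$, with $k_i,k_i'\in K\cap L$ and $w_i$ in the Weyl group. Since $U(l_{T_i})=k_iw_ix_+$ tends to $x_+$ and $k_i$ fixes $x_+$, the element $w_i$ fixes $x_+$ for large $i$. So we may take $w_i=1$. Let $\fg=\bigoplus_r\fg_r$ be the eigenspace decomposition of $\ad\lambda$. We have shown:
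\begin{equation}\label{eq:rates}
\text{all singular values of $\Ad(l_{T_i})$ on $\fg_r$ are $e^{T_i(r+o(1))}$.}
\end{equation}

\medskip\noindent\textbf{Step 2: analytic functions vanishing on $\Lambda_\sigma$.}
Identify $\fn^-=\bigoplus_{r>0}\fg_{-r}$ with an affine chart of $\cF$ by $Z\mapsto e^Zx_+$. In this chart $l_{T_i}$ acts by $a_i=\Ad(l_{T_i})$. Grade the polynomials on $\fn^-$ by giving weight $r$ to the coordinates on $\fg_{-r}$. Let $J$ be the ideal of $\Lambda_\sigma\cap\fn^-$. It is also the ideal of $\mathcal Z_\sigma\cap\fn^-$, so it is stable under composition with $a_i$.

By \eqref{eq:rates}, this composition has singular values $e^{-T_i(r+o(1))}$ on the polynomials of weight $r$. Among any finite set of weights, the corresponding spectra are therefore disjoint for large $i$. Thus $J$ is graded. Since $\Lambda_\sigma\cap\fn^-$ is dense in $\Lambda_\sigma$, we obtain:
\begin{equation}\label{eq:flow}
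\exp(\R\lambda)\text{ preserves }\mathcal Z_\sigma.
\end{equation}

Let $f=\sum_rf_r$ be an analytic function near $0\in\fn^-$, expanded by weight, which vanishes on $\Lambda_\sigma$ near $0$. We claim that every $f_r$ lies in $J$. Otherwise, let $r$ be the least weight with $f_r\notin J$. Let $N_i$ be the norm of $f_r\circ a_i$ modulo $J$. Then $N_i=e^{-T_i(r+o(1))}$. Along a subsequence, $N_i^{-1}f_r\circ a_i$ converges modulo $J$ to a polynomial $p\notin J$.

The terms of lower weight vanish on $\mathcal Z_\sigma$. The sum of those of higher weight, composed with $a_i$, is $O(e^{-T_ir'})$ on compact sets for some $r'>r$. Hence $N_i^{-1}f\circ a_i\to p$ uniformly on compact subsets of $\mathcal Z_\sigma\cap\fn^-$. Every $Z\in\Lambda_\sigma\cap\fn^-$ is a limit of points $Z_i\in\Lambda_{\vartheta^{T_i}\sigma}\subset\mathcal Z_\sigma$. The points $a_iZ_i$ lie in $\Lambda_\sigma$ and tend to $0$, so $f(a_iZ_i)=0$ for large $i$. Thus $p(Z)=0$. This gives $p\in J$, a contradiction.

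Consequently $f$ vanishes on $\mathcal Z_\sigma$ wherever its Taylor series converges absolutely. By reversing time, the same holds in the chart $\fn^+$ at $x_-$. By Lemma~\ref{lem:cross} and continuity, $\Phi(Y,Z)\in E$ for small $Y,Z$ with $e^Yx_-,e^Zx_+\in\Lambda_\sigma$. We apply the claim to $\Phi$ modulo $E$, first in $Z$ and then in $Y$, and obtain
\begin{equation}\label{eq:onZ}
\Phi(Y,Z)\in E\quad\text{for small $Y,Z$ with }e^Yx_-,\ e^Zx_+\in\mathcal Z_\sigma.
\end{equation}

\medskip\noindent\textbf{Step 3: an $\mathfrak{sl}_2$-triple.}
Fix a typical $\omega$. Let $\fs$ be the Lie algebra of the algebraic group stabilizing $\mathcal Z_\omega$, and let $\fu$ be the Lie algebra of its unipotent radical. For a transverse pair $(x,y)=g(x_-,x_+)$, put $\lambda_{x,y}=\Ad(g)\lambda$ and $\fn_y=\Ad(g)\fn^+$. By \eqref{eq:flow}, $\lambda_{x,y}\in\fs$ for $\nu_\omega^{\otimes2}$-almost every $(x,y)$. Moreover,
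\[
\lambda_{y,x}=-\lambda_{x,y},\qquad\lambda_{x,y}-\lambda_{x',y}\in\fn_y,
\]
where the first identity uses $\iota\lambda=\lambda$.

Suppose that $\fs\cap\fn_y\subset\fu$ for almost every $y$. Then $\lambda_{x,y}$ modulo $\fu$ is essentially independent of $x$. By antisymmetry it is also independent of $y$, and hence it is zero. This is impossible, because $\lambda_{x,y}$ is semisimple and non-zero.

We may therefore choose a typical $\sigma$ above $\omega$ with $\fs\cap\fn_{\xi^+}\not\subset\fu$. After conjugation by $g(\sigma)^{-1}$, the algebra $\fs$ preserves $\mathcal Z_\sigma$ and contains $\lambda$, and $\fs\cap\fn^+\not\subset\fu$. By Mostow's theorem \cite{Mos56}, there is a Levi decomposition $\fs=\fs_0\oplus\fu$ with $\fs_0$ reductive and $\lambda\in\fs_0$. Then $\ad\lambda$ has a positive eigenvalue on $\fs_0$.

Take a maximal split abelian subspace of $\fs_0$ containing $\lambda$, a restricted root $\beta$ with $\beta(\lambda)>0$, and an $\mathfrak{sl}_2$-triple $(h,e,f)$ for $\beta$. Then $e\in\fn^+$, $f\in\fn^-$, and $h$ is a hyperbolic element commuting with $\lambda$. After a further conjugation by $L$, which preserves \eqref{eq:onZ}, we have $h\in\fa$. The curves $\exp(se)x_-$ and $\exp(tf)x_+$ lie in $\mathcal Z_\sigma$. Thus $p_\Theta(h)\in E$ by \eqref{eq:onZ} and Lemma~\ref{lem:flags}~(iii). Finally, for the Killing form,
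\[
\langle p_\Theta(h),\lambda\rangle=\langle[e,f],\lambda\rangle=\beta(\lambda)\langle e,f\rangle=\tfrac12\beta(\lambda)\langle h,h\rangle>0.
\]
So $p_\Theta(h)\in E\cap\cH_\Theta$, and Theorem~\ref{thm:rigidity} is proved.\qed

\section{Stationary trees from almost minimal cycles}\label{sec:cycles}

In this section $G'$ is a second semisimple Lie group, with symmetric space $X'$. The case $G'=G$ is allowed.

\begin{definition}
A subgroup of $G$ is \emph{$(G',C)$-admissible} if it has the form $\rho(\Gamma)$, where
\begin{itemize}
\item $\Gamma\subset G'$ is discrete and $j$-essential for some $j>\rank_\R G'$;
\item $\rho\colon\Gamma\to G$ is discrete and faithful, and $|\rho(\gamma)|-C|\gamma|$ is bounded above on $\Gamma$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:walk}
There exist $c,M>0$, depending only on $G$, $G'$ and $C$, such that every $(G',C)$-admissible subgroup of $G$ carries a stationary tree of type $(c,M)$.
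\end{theorem}

The constants $c_i$ and $C_i$ below are positive and depend only on $G$, $G'$ and $C$.

\subsection{Lemmas for the proof of Theorem~\ref{thm:walk}}

\begin{lemma}\label{lem:r}
There is a smooth symmetric $G'$-invariant function $r$ on $X'\times X'$ such that:
\begin{enumerate}
\item $r\geq c_0d$, and the covariant derivatives of $r(\cdot,z')$ of orders $1$, $2$, $3$ are bounded;
\item the Hessian of $r(\cdot,z')$ has trace at least $c_1$ on every tangent subspace of dimension greater than $\rank_\R G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, roots and weights refer to $G'$. Let $V=\bigwedge^N\fg'$, where $N$ is the sum of the multiplicities of the positive roots. This representation is self-dual, and its highest weight $\chi_0$ is regular. Let $r(go,g'o)$ be the logarithm of the Hilbert--Schmidt norm of $g^{-1}g'$ on $V$. Each derivative of $e^{2r}$ is bounded by a constant multiple of $e^{2r}$, and (i) follows.

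We have $r(e^Ho,o)=\psi(H):=\frac12\log\sum_\chi e^{2\chi(H)}$, where $\chi$ runs over the weights with multiplicity. Let $H$ be dominant and regular. At $e^Ho$ the Hessian of this radial function is block diagonal. Along the flat it is the Hessian of the convex function $\psi$. On the directions belonging to a positive root $\alpha$, it is the scalar $\alpha(\nabla\psi(H))\coth\alpha(H)$. Now
\[
\alpha(\nabla\psi(H))=\sum_\chi\langle\alpha,\chi\rangle e^{2\chi(H)-2\psi(H)}.
\]
Pair each $\chi$ with its reflection in $\alpha$. Every pair contributes a non-negative amount. The pair containing $\chi_0$ contributes at least
\[
\frac{\langle\alpha,\chi_0\rangle}{\dim V}\bigl(1-e^{-2\alpha(H)}\bigr)\geq c_1\tanh\alpha(H).
\]
So the Hessian is at least $c_1$ times the orthogonal projection onto a subspace of codimension $\rank_\R G'$. This proves (ii) at regular points, and everywhere by continuity.
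\end{proof}

Put $k(z,w)=a\,e^{-Ar(z,w)}$. We fix $A$ so large that $\int k(z,w)d(z,w)^2dw$ is finite, and $a$ so that $\int k(z,w)dw=1$. Here $dw$ is the Riemannian volume. The first two derivatives of $k$ in $z$ are bounded by a constant multiple of $k$.

Let $\Gamma$, $j$ and $\rho$ be as in the definition of admissibility. Fix a class $\beta\in H_j(\Gamma\backslash X';\R)$ of positive $\ell^1$-seminorm. The \emph{mass} of a smooth singular chain $\sum a_i\sigma_i$ is $\sum|a_i|\operatorname{vol}(\sigma_i)$. The next lemma is an instance of Gromov's smoothing argument \cite{Gro82}.

\begin{lemma}\label{lem:mass}
The infimum of the masses of the cycles representing $\beta$ is positive.
\end{lemma}

\begin{proof}
By duality, some bounded alternating homogeneous cocycle $\zeta$ on $\Gamma$ is non-zero on $\beta$. The functions $\varpi_\gamma(z)=k(z,\gamma o)/\sum_{\gamma'}k(z,\gamma'o)$ form an equivariant partition of unity, and $\sum_\gamma\|d\varpi_\gamma\|$ is bounded. Hence
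\[
j!\sum\zeta(\gamma_0,\dots,\gamma_j)\,\varpi_{\gamma_0}\,d\varpi_{\gamma_1}\wedge\dots\wedge d\varpi_{\gamma_j}
\]
is a bounded closed form on $\Gamma\backslash X'$ representing the class of $\zeta$.
\end{proof}

\begin{lemma}\label{lem:map}
There is a continuous $\rho$-equivariant map $f\colon X'\to X$ such that $d(f(z),f(z'))\leq C_1(d(z,z')+1)$.
\end{lemma}

\begin{proof}
Realize $G$ as a self-adjoint subgroup of $SL(n,\R)$, so that $X$ is a totally geodesic subspace of the space of Euclidean norms on $\R^n$. Choose $C_0$ with $\log\|g^{-1}\|\leq C_0|g|$ on $G$, and put
\[
\|x\|_z=\sup_{\gamma\in\Gamma}e^{-C_0C\,d(z,\gamma o)}\|\rho(\gamma)^{-1}x\|\qquad(x\in\R^n,\ z\in X').
\]
These norms are finite by admissibility. They are equivariant, and satisfy $\|x\|_z\leq e^{C_0Cd(z,z')}\|x\|_{z'}$. Replace each of them by the Euclidean norm given by its John ellipsoid, which differs from it by a factor of at most $\sqrt n$. Then apply the nearest point projection to $X$.
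\end{proof}

\subsection{Proof of Theorem~\ref{thm:walk}}

\noindent\textbf{Step 1: the random walk.}
Let $\eta>0$ be a small number, to be fixed in Step 2. By Lemma~\ref{lem:mass}, there is a cycle representing $\beta$ whose mass is less than $1+\eta$ times the infimum. Its normalized volume defines a compactly supported probability measure $\widehat m$ on the tangent $j$-planes $(z,\tau)$ of $\Gamma\backslash X'$. Let $m$ be the $\Gamma$-invariant measure on $X'$ which lifts the projection of $\widehat m$. Put $Z(w)=\int k(z,w)dm(z)$.

Define a Markov chain $z_0,w_0,z_1,w_1,\dots$ in $X'$ as follows. The point $z_0$ has law $m$, restricted to a bounded fundamental set in its support. Given $z_i$, the point $w_i$ has law $k(z_i,w)dw$. Given $w_i$, the point $z_{i+1}$ has law $k(z,w_i)Z(w_i)^{-1}dm(z)$. The transition density of $(z_i)$ with respect to $m$ is
\[
q_1(z,z')=\int k(z,w)k(z',w)Z(w)^{-1}dw.
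\]
It is symmetric and $\Gamma$-invariant, so the chain is stationary and reversible modulo $\Gamma$. The pairs $(z_0,w_0)$ and $(z_1,w_0)$ have the same law modulo $\Gamma$. Hence
\begin{equation}\label{eq:moment}
\EE\,d(z_0,z_1)^2\leq4\int k(o,w)d(o,w)^2dw.
\end{equation}
Unit balls centered on the support of $m$ have measure bounded below. Thus $k(z,w)/Z(w)$ is bounded for $z$ in this support, and so is $q_1$. This bound depends on the cycle, but we use it only for integrability.

For $T\geq2$, let $q_T^*(w,\cdot)$ be the density of $z_T$ given $w_0=w$. Put
\[
q_T(z,z')=\int k(z,w)q_T^*(w,z')dw\qquad(z\in X').
\]
For $T\geq1$, let $H_T=-\EE\log q_T(z_0,z_T)$. Fix $C_2$ greater than the exponential volume growth rate of $X$. Since $\rho$ is discrete and faithful, $\int e^{-C_2d(f(z),f(z'))}dm(z')$ is bounded on the support of $m$. By Jensen's inequality,
\begin{equation}\label{eq:gibbs}
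-O(1)\leq H_T\leq C_2\,\EE\,d(f(z_0),f(z_T))+O(1),
\end{equation}
where the terms $O(1)$ are independent of $T$.

\medskip\noindent\textbf{Step 2: growth of entropy.}
For $T\geq2$, consider the $\Gamma$-invariant vector field
\[
W(z)=\iint k(z,w)\,q_T^*(w,z')\,\nabla_zr(z,z')\,dm(z')\,dw.
\]
By Lemma~\ref{lem:r}~(i), $W$ and its first two covariant derivatives are bounded in terms of $G'$ alone. For $0<t\leq1$, the time $t$ flow of $-W$ therefore has Jacobian at most $1-t\dv_\tau W+C_3t^2$ on every $j$-plane $\tau$. The flow preserves the homology class, so
\[
(1+\eta)^{-1}\leq1-t\int\dv_\tau W\,d\widehat m+C_3t^2.
\]
Take $t=\sqrt\eta$, and fix $\eta$ so small, in terms of $G'$, that this implies
\begin{equation}\label{eq:first}
\int\dv_\tau W\,d\widehat m\leq c_1/2.
\end{equation}

We now compute the divergence. The term in which the derivative falls on $\nabla r$ is at least $c_1$, by Lemma~\ref{lem:r}~(ii). In the other term we may replace $q_T^*(w,z')$ by $q_T^*(w,z')-q_T(z,z')$, because $\int\nabla_zk(z,w)dw=0$. Thus
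\[
\dv_\tau W(z)\geq c_1-C_4\int k(z,w)\,\|q_T^*(w,\cdot)-q_T(z,\cdot)\|_{L^1(m)}\,dw.
\]
With \eqref{eq:first}, this gives $\EE\|q_T^*(w_0,\cdot)-q_T(z_0,\cdot)\|_{L^1(m)}\geq c_1/(2C_4)$. By stationarity,
\[
H_T-H_{T-1}=\EE\log\frac{q_T^*(w_0,z_T)}{q_T(z_0,z_T)}+\EE\log\frac{q_{T-1}(z_1,z_T)}{q_T^*(w_0,z_T)}.
\]
By the Markov property, both terms are averages of relative entropies. The second is non-negative. The first is at least $c_2:=c_1^2/(8C_4^2)$ by Pinsker's inequality. Hence $H_T\geq c_2T-O(1)$.

The sequence $\EE\,d(f(z_0),f(z_T))$ is subadditive in $T$. So \eqref{eq:gibbs} yields
\begin{equation}\label{eq:speed}
\EE\,d(f(z_0),f(z_T))\geq(c_2/C_2)\,T\qquad\text{for every }T.
\end{equation}

\medskip\noindent\textbf{Step 3: the tree.}
Run the chain with density $q_1$ along the Cayley tree of $F$, starting at the identity and branching independently. This gives random points $z(w)$ for $w\in F$. By reversibility, their joint law modulo $\Gamma$ is invariant under moving the root. For each $w$, choose $g(w)\in G$ independently and uniformly in the $K$-coset $f(z(w))$.

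Let $Y$ be the space of configurations $(z(w),g(w))_{w\in F}$ modulo $\Gamma$, with $F$ acting by moving the root. Represent $y\in Y$ by the configuration whose root lies in the fundamental set. Put $u(y)=g(1)$ and $\omega_y(w)=g(1)^{-1}g(w)$. Then \eqref{eq:carried} holds for the group $\rho(\Gamma)$. Moreover, $|\omega_y(w)|$ has the same law as $d(f(z_0),f(z_{\ell(w)}))$. By \eqref{eq:moment}, \eqref{eq:speed} and Lemma~\ref{lem:map}, the law of $\omega_y$ is a stationary tree whose type depends only on $G$, $G'$ and $C$.\qed

\section{Limit cones of essential groups}\label{sec:proofs}

\subsection{Proofs of the main results}

All the results of the introduction follow from the next theorem.

\begin{theorem}\label{thm:general}
Let $G$ and $G'$ be semisimple Lie groups and $C>0$. Let $\cC\subset\fa_\Theta^{++}\cup\{0\}$ be a closed cone whose linear span does not meet $\cH_\Theta$. Then there exists $\varepsilon>0$ such that the limit cone of every $(G',C)$-admissible subgroup of $G$ contains a unit vector at distance at least $\varepsilon$ from $\cC$.
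\end{theorem}

\begin{proof}
Otherwise there are admissible subgroups $\Gamma_n$ satisfying \eqref{eq:narrow}. By Theorem~\ref{thm:walk}, they carry stationary trees of a fixed type. This contradicts Theorem~\ref{thm:rigidity}.
\end{proof}

Since $\cH_\Theta=-\cH_\Theta$, the theorem applies to every non-exceptional ray.

\begin{proof}[Proof of Theorems~\ref{thm:high} and \ref{thm:width}]
The groups in these theorems are $(G,1)$-admissible. If Theorem~\ref{thm:high} failed, then by compactness a sequence of their limit cones would converge to a non-exceptional ray. This contradicts Theorem~\ref{thm:general}. For Theorem~\ref{thm:width}, apply Theorem~\ref{thm:general} to $\Theta=\Pi$ and $\cC=\cC_0\cap\ker\phi$. By compactness, $|\phi|$ is bounded away from zero on the unit vectors of $\cC_0$ at a given positive distance or more from $\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
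If (i) holds, the image under $\varphi$ of a cocompact surface subgroup of $SL(2,\R)$ has limit cone $\R_{\geq0}v$. This gives (ii). Conversely, a $C$-dominated discrete surface subgroup is $(SL(2,\R),C)$-admissible. So (ii) implies that $\R_{>0}v$ is exceptional, which for regular $v$ is (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rankone}]
Let $\gamma\mapsto\gamma'$ be the projection of $G$ to the adjoint group $G'$ of the given factor. There are $C>0$ and an open cone $\Omega\ni v$ such that $|\gamma|-C|\gamma'|$ is bounded above on every discrete $\Gamma$ with $\cL_\Gamma\subset\Omega\cup\{0\}$. A torsion-free subgroup of such a $\Gamma$ projects isomorphically onto a discrete subgroup of $G'$. If it is $j$-essential with $j\geq2$, it is therefore $(G',C)$-admissible. Its limit cone lies in $\cL_\Gamma$. For small $\Omega$, this contradicts Theorem~\ref{thm:general}.
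\end{proof}

\subsection{Remarks on the remaining cases}\label{sec:remarks}

The inequality $j>\rank_\R G'$ is used only through Lemma~\ref{lem:r}~(ii). In lower degrees, most of an almost minimal cycle may be close to flats, and then the walk need not have a definite speed. We do not know whether a narrow limit cone prevents this. The following questions remain.

\begin{problem}
Let $G$ be a semisimple Lie group.
\begin{enumerate}
\item Does Theorem~\ref{thm:high} hold for all $j\geq2$? In particular, is the domination in Theorem~\ref{thm:surface} superfluous?
\item Can the exceptional rays in Theorem~\ref{thm:high} be replaced by the rays through neutral elements, also on the walls of $\fa_+$?
\end{enumerate}
\end{problem}

\section{Examples}\label{sec:examples}

We first take $G=SL(n,\R)$. A neutral element is regular exactly when the corresponding partition of $n$ has at most one odd part and at most one even part. For even $n$, the only regular neutral element in $\fa_+$ is thus $\diag(n-1,n-3,\dots,1-n)$. For $n=2m+1$ there are $m+1$ of them. By contrast, the rays allowed for free groups by Fact~\ref{fact:Benoist} fill a cone of dimension $\lfloor n/2\rfloor$.

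\begin{claim}
Let $v\in\fa_+$ be regular and not neutral. Then there exists $\varepsilon>0$ such that, for every cocompact surface subgroup $\Gamma$ of $SL(2,\R)$ and every representation $\rho\colon\Gamma\to SL(n,\R)$,
\[
\limsup_{\gamma\to\infty}\Bigl\|\frac{\mu(\rho(\gamma))}{\log\|\gamma\|}-v\Bigr\|\geq\varepsilon.
\]
\end{claim}

\begin{proof}
The graph of $\rho$ is a discrete surface subgroup of $SL(2,\R)\times SL(n,\R)$. The regular ray through $(A_0,v)$ contains no non-zero neutral element. Apply Corollary~\ref{cor:rankone}.
\end{proof}

Thus distinct Lyapunov exponents of a flat bundle over a closed hyperbolic surface can be almost independent of the geodesic only if they are close to those of a representation of $SL(2,\R)$. This holds uniformly in the genus.

Next let $G_1=SO_0(n,1)$ with $n\geq2$, and consider the symmetric space $(G_1\times G_1)/\diag G_1$. Let $\rho_1,\rho_2\colon\Gamma\to G_1$ be representations, with $\rho_1$ discrete and faithful. We say that the pair is \emph{$(s,\varepsilon)$-pinched} if
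\[
\limsup_{\gamma\to\infty}\Bigl|\frac{|\rho_2(\gamma)|}{|\rho_1(\gamma)|}-s\Bigr|<\varepsilon.
\]
If $s+\varepsilon<1$, then such a pair acts properly discontinuously on this space, by the properness criterion.

\begin{claim}
Let $0<s<1$. Zariski-dense $(s,\varepsilon)$-pinched free groups exist for every $\varepsilon>0$. On the other hand, there exists $\varepsilon=\varepsilon(n,s)>0$ such that no $(s,\varepsilon)$-pinched group contains a surface group, or the fundamental group of any closed negatively curved manifold of dimension at least two.
\end{claim}

\begin{proof}
Here $\iota$ is trivial, so the first assertion follows from Fact~\ref{fact:Benoist}. The only regular exceptional ray is the diagonal. The fundamental group of a closed orientable negatively curved $j$-manifold is $j$-essential for $j\geq2$. The second assertion follows from Corollary~\ref{cor:rankone}.
\end{proof}

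Both ends of the interval are genuine exceptions. Surface groups with trivial $\rho_2$ give $s=0$. Small strictly dominated deformations of Fuchsian groups in $SO_0(3,1)$, as used in \cite{BM}, give discontinuous surface groups which are $(1,\varepsilon)$-pinched for arbitrarily small $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{BS01} I.~Benjamini and O.~Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001).

\bibitem{Ben96} Y.~Benoist, \emph{Actions propres sur les espaces homog\`enes r\'eductifs}, Ann. of Math. \textbf{144} (1996).

\bibitem{Ben97} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. \textbf{7} (1997).

\bibitem{Ben00} Y.~Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires II}, Adv. Stud. Pure Math. \textbf{26} (2000).

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995).

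\bibitem{BM} M.~Boche\'nski and Y.~Morita, \emph{Exotic proper actions on homogeneous spaces via convex cocompact representations}, arXiv:2501.14274.

\bibitem{CMW} C.~Connell, D.~B.~McReynolds and S.~Wang, \emph{The natural flow and the critical exponent}, preprint (2023).

\bibitem{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, \emph{Limit cones of multi-Fuchsian representations}, arXiv:2512.04684.

\bibitem{DO} S.~Dey and H.~Oh, \emph{Deformations of Anosov subgroups: limit cones and growth indicators}, arXiv:2411.04020.

\bibitem{DK} P.~Duarte and S.~Klein, \emph{The avalanche principle and other estimates on Grassmann manifolds}, arXiv:1507.02967.

\bibitem{EK05} M.~Einsiedler and A.~Katok, \emph{Rigidity of measures: the high entropy case and non-commuting foliations}, Israel J. Math. \textbf{148} (2005).

\bibitem{GS01} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001).

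\bibitem{Gro82} M.~Gromov, \emph{Volume and bounded cohomology}, Publ. Math. IH\'ES \textbf{56} (1982).

\bibitem{KM12} J.~Kahn and V.~Markovic, \emph{Immersing almost geodesic surfaces in a closed hyperbolic three manifold}, Ann. of Math. \textbf{175} (2012).

\bibitem{Kai89} V.~A.~Kaimanovich, \emph{Lyapunov exponents, symmetric spaces, and a multiplicative ergodic theorem for semisimple Lie groups}, J. Soviet Math. \textbf{47} (1989).

\bibitem{KOT} K.~Kannaka, T.~Okuda and K.~Tojo, \emph{Zariski dense discontinuous surface groups for reductive symmetric spaces}, arXiv preprint (2023).

\bibitem{Kas12} F.~Kassel, \emph{Deformation of proper actions on reductive homogeneous spaces}, Math. Ann. \textbf{353} (2012).

\bibitem{Kob96} T.~Kobayashi, \emph{Criterion for proper actions on homogeneous spaces of reductive groups}, J. Lie Theory \textbf{6} (1996).

\bibitem{Leu14} E.~Leuzinger, \emph{Optimal higher-dimensional Dehn functions for some CAT(0) lattices}, Groups Geom. Dyn. \textbf{8} (2014).

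\bibitem{Min01} I.~Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001).

\bibitem{Mos56} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956).

\bibitem{Nol} A.~Nolte, \emph{Flexibility and degeneracy around a theorem of Thurston}, arXiv:2512.04685.

\bibitem{Oku16} T.~Okuda, \emph{Homogeneous space with non-virtually abelian discontinuous groups but without any proper $SL(2,\R)$-action}, Internat. J. Math. \textbf{27} (2016).

\bibitem{Ose} V.~I.~Oseledets, \emph{A multiplicative ergodic theorem}, Trans. Moscow Math. Soc. \textbf{19} (1968).

\bibitem{PS17} R.~Potrie and A.~Sambarino, \emph{Eigenvalues and entropy of a Hitchin representation}, Invent. Math. \textbf{209} (2017).

\bibitem{Thu} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

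\bibitem{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971).

\bibitem{Zim} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
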